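\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\go}{\textsf{go}}
\newcommand{\halt}{\textsf{stop}}
\newcommand{\br}{\mathit{br}}

\title{Short Proofs for Hannan Consistent Selection in\\
Simultaneous Move Monte Carlo Tree Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simultaneous move Monte Carlo tree search (SM-MCTS) runs a bandit algorithm for each player at each node of a zero-sum game. Kova\v{r}\'ik and Lis\'y showed that the search can converge far from every Nash equilibrium even if these algorithms are Hannan consistent. We give a short proof of this theorem. It uses a game with one active player and two decisions, and an arbitrary Hannan consistent algorithm padded with a vanishing fraction of extra rounds. The loss can be arbitrarily close to the whole payoff range. We also derive their two convergence results from one inequality. With unbiased payoff observations, this improves the dependence of the error on the depth from exponential to linear. With averaged rewards we recover convergence, but show that the stated quadratic error bound requires a different averaging rule.
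\end{abstract}

\section{Introduction}

Two Hannan consistent (HC) learners who repeatedly play a zero-sum matrix game approach its equilibria on average. A game with simultaneous moves and otherwise perfect information is a tree of matrix games, so it is natural to place such a pair at every node and give them the payoffs of simulated plays. This is SM-MCTS.

\citet{L13} proved convergence for a variant that passes averages up the tree. \citet{KL}, cited below as KL with the numbering of the arXiv version, then studied the standard algorithm. The result they single out is negative: Hannan consistency does not imply convergence (KL, Theorem~4.1). They also give two remedies, an averaged algorithm SM-MCTS-A (Theorem~5.4) and the assumption of unbiased payoff observations, or UPO (Theorem~5.12).

Their proof of the negative theorem, the only one we know, synchronizes three learners on a periodic pattern in a game containing matching pennies. To be consistent against other opponents, the learners test one another at random, simulate each other, and alternate between cooperation phases and ever longer buffer phases. This yields $\epsilon$-HC algorithms. Further reductions remove $\epsilon$ and merge the three algorithms into one.

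\subsection{Contributions}

Our main contribution is a simpler proof of the negative theorem, in a stronger form (Theorem~\ref{thm:main}). One algorithm, given by three rules, is used at all nodes. It needs no random tests, phases or limit in $\epsilon$. Its consistency follows by counting the rounds in which it departs from a standard learner.

We also treat the two positive theorems, for $\epsilon$-HC selection in games of depth $D$. Under UPO, Theorem~\ref{thm:upo} replaces the error $(12(2^D-1)-8D)\epsilon$ of KL by $(4D-2)\epsilon$. For SM-MCTS-A, Theorem~\ref{thm:avg} proves convergence with an error proportional to $\epsilon$. We do not prove the constant $2D(D+1)$ that KL state for this algorithm, because it is false for small $\epsilon>0$ and large $D$ (Proposition~\ref{prop:exp}). We do prove it after a one-line change to the algorithm.

Several ideas are borrowed. KL found the source of the failure: a reward that is not collected stays on offer. Lemma~\ref{lem:pad} is the argument that \citet{L13} and KL use to add exploration, and the proof of Theorem~\ref{thm:avg} condenses and corrects their induction. Following a plan until something unexpected happens is the classical trigger strategy, used for no-regret learners by KL and by \citet{MP}. Our game is a chain of the kind studied by \citet{CM}. In a different model, with adversarially changing leaves, \citet{Hou} reports simulations in which standard bandit algorithms on a two-level tree have linear regret.

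\subsection{Article outline}

Section~\ref{sec:back} gives the definitions. Section~\ref{sec:node} describes the bandit problems that arise at a node. Section~\ref{sec:main} contains the whole proof of the main theorem. Section~\ref{sec:conv} proves the convergence results, and Section~\ref{sec:concl} summarizes them. The appendix, on which nothing else depends, disproves the quadratic bound.

\section{Background}\label{sec:back}

\subsection{Simultaneous move games}

A game is a finite tree. At an inner node $h$, players 1 and 2 simultaneously choose actions $i$ and $j$, and play moves to the child $h_{ij}$. A leaf pays $u\in[0,1]$ to player 1 and $1-u$ to player 2. We write $d_h$ for the depth of the subgame at $h$, with $d_h=0$ at leaves, and $D$ for the depth of the game. The value $v^h$ of this subgame is the value of the matrix $(v^{h_{ij}})$.

A profile $\sigma$ assigns distributions $\sigma_1^h,\sigma_2^h$ to each inner node. Player 1's expected payoff from $h$ is $u^h(\sigma)$, and $\br$ denotes a best response. A profile is an \emph{$\eta$-equilibrium} if neither player can gain more than $\eta$ by deviating. It is \emph{subgame-perfect} if this holds in every subgame.

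\subsection{Bandits and Hannan consistency}

In round $t$ of an \emph{adversarial bandit problem}, an algorithm chooses one of $K$ actions, $i(t)$, and sees only its reward $x_{i(t)}(t)$. The vector $x(t)\in[0,1]^K$ may depend on the earlier actions and on random bits independent of the algorithm's own. The average regret is
\[
r(t)=\max_i\frac1t\sum_{s\le t}\bigl(x_i(s)-x_{i(s)}(s)\bigr).
\]
An algorithm is \emph{$\epsilon$-HC} if $\limsup r(t)\le\epsilon$ almost surely in every such problem, and \emph{HC} if it is $0$-HC. The only result we import from bandit theory is that an HC algorithm exists for every $K$ \citep[see][Chapter~6]{CBL}.

\subsection{Simultaneous Move Monte Carlo Tree Search}

SM-MCTS runs an independent copy of a bandit algorithm $A$ for each player at each inner node. An iteration descends from the root to a leaf, with the copies choosing the actions. If the leaf pays $u$, the copies on the path receive $u$ (player 1) or $1-u$ (player 2). The visits to a node are its \emph{rounds}. As in the analysis of KL, the whole tree is in memory from the start.\footnote{If the tree is grown incrementally, the first visit to each node is a rollout. In Section~\ref{sec:main}, start the counter $n$ at $0$ instead of $1$. Elsewhere, one rollout per node changes all averages by $o(1)$.} Let $x^h(n)$ be the payoff of the $n$-th visit to $h$, and let $g^h(n)$ be the mean of $x^h(1),\dots,x^h(n)$.

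In SM-MCTS-A, a visited node $h$ reports its updated mean $g^h$ to its parent, whose copies receive this report in place of $u$. We call SM-MCTS-M the variant, going back to \citet{L13}, in which an inner node instead reports the mean of the reports it has received. Leaves report their payoffs.

The algorithm $A$ has \emph{guaranteed exploration} if, in every game, the search almost surely uses every joint action at every node infinitely often. The \emph{empirical frequencies} $\hat\sigma$ record how often each action has been chosen at each node. The \emph{average strategy} $\bar\sigma$ is the mean of the distributions from which these actions were drawn. Under guaranteed exploration, $\bar\sigma-\hat\sigma\to0$ almost surely by the strong law for bounded martingale differences, so we work with $\hat\sigma$.

\section{The Bandit Problems at a Node}\label{sec:node}

Fix a node $h$, and let $(i(s),j(s))$ be the joint action in its round $s$. Let $y_{ij}(m)$ be the reward that player 1's copy receives at the $m$-th use of $(i,j)$. The sequence $y_{ij}$ depends only on the random bits in the subgame at $h_{ij}$, so we may regard it as drawn in advance. The \emph{offer} $\omega_{ij}(s)$ is its first term not used before round $s$. Player 1 thus faces the adversarial problem with rewards $\omega_{i\,j(s)}(s)$, and player 2 the one with rewards $1-\omega_{i(s)\,j}(s)$.

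After $t$ rounds, let $t_{ij}$ be the number of uses of $(i,j)$, and let $f^h$ be the mean reward received by player 1's copy. Let $a_{ij}$ be the mean of $\omega_{ij}(s)$ over the rounds with $j(s)=j$, and $b_{ij}$ its mean over those with $i(s)=i$. We write $\lesssim$ for an inequality that holds up to a term tending to $0$ almost surely. If $A$ is $\epsilon$-HC with guaranteed exploration, the regret bounds of the two players read
\begin{equation}\label{eq:regret}
\max_i\sum_j\hat\sigma_2^h(j)\,a_{ij}-\epsilon\;\lesssim\;f^h\;\lesssim\;\min_j\sum_i\hat\sigma_1^h(i)\,b_{ij}+\epsilon .
\end{equation}

\section{Non-convergence under Hannan Consistent Selection}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $c\in(0,1)$ there are a game of depth two and an HC algorithm $A$ with guaranteed exploration such that, under SM-MCTS, the average strategy converges almost surely to a profile from which player 1 can gain $1-c$ by deviating.
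\end{theorem}

With $c=\frac12$, the limit lies outside the set of $\frac15$-equilibria, which is Theorem~4.1 of KL.

The idea is as follows. A child node makes rare mistakes at fixed times. Its parent visits it, ignoring the results, until a mistake is due, and only then consults its learner. The learner therefore sees the child pay nothing and seldom chooses it. This in turn keeps the ignored visits rare, so they do not affect the regret.

\subsection{Padding a consistent algorithm}

Suppose that $A$ runs a copy of an algorithm $B$. Before each round, using the past actions and rewards and its own coins, $A$ decides whether to \emph{delegate} the round, that is, to play the action of $B$ and hand $B$ the reward. In the other rounds $B$ is left untouched.

\begin{lemma}\label{lem:pad}
If $B$ is HC and, in every problem, $A$ almost surely delegates all but $o(t)$ of the first $t$ rounds, then $A$ is HC.
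\end{lemma}

\begin{proof}
The delegated rounds form an adversarial problem for $B$, so they contribute at most $o(t)$ to the total regret. Each other round contributes at most $1$.
\end{proof}

Take any HC algorithm and, in round $t$, play uniformly at random with probability $t^{-1/2}$ instead of delegating to it. By the strong law and the lemma, the result is HC. We call it $B$ from now on. In its round $t$, whatever the past, $B$ plays each action with probability at least $1/(K\sqrt t)$.

\subsection{The counterexample}

Player 2 has a single action at both nodes of the following game. Its root is $I$ and its value is $1$.
\[
\begin{array}{ccccc}
I&\xrightarrow{\ \go\ }&J&\xrightarrow{\ \go\ }&1\\
\big\downarrow\rlap{\scriptsize\halt}&&\big\downarrow\rlap{\scriptsize\halt}\\
c&&0
\end{array}
\]
The \emph{decoy} is the bandit problem in which \halt{} always pays $c$ and \go{} always pays $0$. Let $N(t)$ be the number of times $B$ chooses \go{} in its first $t$ rounds against the decoy. The total regret there is $cN(t)$, so $N(t)=o(t)$ almost surely.

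We need a deterministic set $S=\{n_1<n_2<\cdots\}$ of positive integers, of density zero, with
\begin{equation}\label{eq:S}
n_{N(t)+1}=o(t)\quad\text{almost surely.}
\end{equation}
It suffices to let $n_k/k$ grow slowly enough. Choose $t_1<t_2<\cdots$ such that, with probability at least $1-2^{-m}$, we have $N(t)+1\le t/m^2$ for all $t\ge t_m$. Put $n_k=mk$, where $m$ is least with $k\le t_m$. Then $n_k/k\to\infty$. By Borel--Cantelli, almost surely $n_{N(t)+1}\le(m+1)t/m^2$ for all large $m$ and all $t\in[t_m,t_{m+1})$. This is \eqref{eq:S}.

\paragraph{The algorithm $A$.}
For $K\ne2$, let $A=B$. For $K=2$, call the two actions \halt{} and \go. The algorithm runs a copy of $B$ and keeps a counter $n$, which starts at $1$ and increases by one whenever $A$ plays \go. Call $B$ \emph{deceived} as long as every reward handed to it has agreed with the decoy. In round $t$, apply the first rule that fits:
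\begin{enumerate}
\item[(R1)] If $t\in S$, play \halt{} and discard the reward.
\item[(R2)] If $B$ is deceived and $n\notin S$, play \go{} and discard the reward.
\item[(R3)] Delegate to $B$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a copy of $B$, define $N$ by running it against the decoy with the same random bits. While deceived, the copy acts exactly as in that run.

\emph{Step 1: $A$ is HC.}
Consider any two-action problem, and suppose that (R2) is used in round $t$. Then $B$ is still deceived, so it has chosen \go{} at most $N(t)$ times. The counter can move past an element of $S$ only when $B$ chooses \go. Hence $n<n_{N(t)+1}$. Every use of (R2) increases the counter and $N$ is nondecreasing, so for every $t$ the first $t$ rounds contain at most $n_{N(t)+1}=o(t)$ uses of (R2). They contain $o(t)$ uses of (R1), since $S$ has density zero. Lemma~\ref{lem:pad} applies.

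\emph{Step 2: $A$ has guaranteed exploration.}
In any game, take a node that is visited infinitely often and has $L$ joint actions. By Step 1, both players follow $B$ in a set of rounds of density one. In such a round $t$, each joint action has conditional probability at least $1/(Lt)$. These probabilities have infinite sum, so by the conditional Borel--Cantelli lemma each joint action occurs infinitely often. Now induct from the root.

\emph{Step 3: the search converges to the wrong profile.}
Run SM-MCTS on the game above. By (R1), the node $J$ pays $0$ in each of its rounds that lies in $S$. At $I$, the counter $n$ is the index of the next round of $J$. While the copy of $B$ at $I$ is deceived, it is consulted only when $n\in S$. It then receives $c$ for \halt{} and $0$ for \go, so it stays deceived forever. Therefore \go{} is played at most $N(t)+n_{N(t)+1}=o(t)$ times in the first $t$ rounds of $I$.

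At $J$ the two rewards are the constants $0$ and $1$, so by Steps 1 and 2 the frequency of \go{} tends to $1$. The limit profile thus plays \halt{} at $I$ and \go{} at $J$. It earns $c$, while playing \go{} at both nodes earns $1$.
\end{proof}

\section{Convergence under Averaging or Unbiased Observations}\label{sec:conv}

Both results combine \eqref{eq:regret} with the following form of backward induction. They state that $\hat\sigma$ is a subgame-perfect $(C\epsilon+o(1))$-equilibrium. By compactness, its distance to the set of subgame-perfect $C\epsilon$-equilibria then tends to $0$, which is the formulation in KL.

\begin{lemma}\label{lem:back}
Let $\sigma$ be a profile, let $e_1,\dots,e_D\ge0$, and let $z^h$ be numbers that equal the payoffs at the leaves. Suppose that at every inner node
\begin{equation}\label{eq:local}
\max_i\sum_j\sigma_2^h(j)\,z^{h_{ij}}-e_{d_h}\;\le\;z^h\;\le\;\min_j\sum_i\sigma_1^h(i)\,z^{h_{ij}}+e_{d_h}.
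\end{equation}
Then $\sigma$ is a subgame-perfect $2(e_1+\dots+e_D)$-equilibrium.
\end{lemma}

\begin{proof}
Let $E=e_1+\dots+e_{d_h}$. Since $u^h(\br,\sigma_2)=\max_i\sum_j\sigma_2^h(j)\,u^{h_{ij}}(\br,\sigma_2)$, induction gives $u^h(\br,\sigma_2)\le z^h+E$. Likewise $u^h(\sigma_1,\br)\ge z^h-E$. The payoff $u^h(\sigma)$ lies between these two best-response payoffs.
\end{proof}

\subsection{Averaged rewards}

\begin{theorem}\label{thm:avg}
Let $\epsilon\ge0$, and let $A$ be $\epsilon$-HC with guaranteed exploration. Almost surely, $\hat\sigma$ is a subgame-perfect $(C\epsilon+o(1))$-equilibrium, where $C=2D(D+1)$ for SM-MCTS-M and $C=3^D+2D-1$ for SM-MCTS-A.
\end{theorem}

\begin{proof}
Put $\delta_d=d\epsilon$ for SM-MCTS-M and $\delta_d=(3^d-1)\epsilon/2$ for SM-MCTS-A. We show by induction that the report of $h$ is within $\delta_{d_h}+o(1)$ of $v^h$. This is clear at leaves. At an inner node, put $\delta=\delta_{d_h-1}$. The offers $\omega_{ij}$, and hence their means $a_{ij}$ and $b_{ij}$, are within $\delta+o(1)$ of $v^{h_{ij}}$. So \eqref{eq:regret} gives
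\begin{equation}\label{eq:values}
\max_i\sum_j\hat\sigma_2^h(j)\,v^{h_{ij}}-(\delta+\epsilon)\;\lesssim\;f^h\;\lesssim\;\min_j\sum_i\hat\sigma_1^h(i)\,v^{h_{ij}}+(\delta+\epsilon).
\end{equation}
The maximum is at least $v^h$ and the minimum is at most $v^h$, so $|f^h-v^h|\lesssim\delta+\epsilon$. This completes the induction step for SM-MCTS-M, which reports $f^h$. SM-MCTS-A reports $g^h=\sum_{ij}(t_{ij}/t)\,g^{h_{ij}}(t_{ij})$. Both $g^h$ and $f^h$ are within $\delta+o(1)$ of $\sum_{ij}(t_{ij}/t)\,v^{h_{ij}}$, so $|g^h-v^h|\lesssim3\delta+\epsilon=\delta_{d_h}$.

Replacing $f^h$ by $v^h$ in \eqref{eq:values} gives \eqref{eq:local} with $z=v$ and $e_d=2(\delta_{d-1}+\epsilon)+o(1)$. Lemma~\ref{lem:back} yields the stated constants.
\end{proof}

\subsection{Unbiased payoff observations}

In SM-MCTS we have $y_{ij}(m)=x^{h_{ij}}(m)$. Let $w_{ij}(m)$ be the number of rounds $s$ with $j(s)=j$ in which the $m$-th term is on offer, and put
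\[
\tilde x_{ij}(n)=\sum_{m\le n}w_{ij}(m)\,x^{h_{ij}}(m)\Big/\sum_{m\le n}w_{ij}(m).
\]
Following KL, $A$ is \emph{$\epsilon$-UPO} if $\limsup_n|\tilde x_{ij}(n)-g^{h_{ij}}(n)|\le\epsilon$ almost surely, for every game, node and joint action.\footnote{A footnote in KL reads $w\cdot x$ as a sum of $w$ independent redraws of $x$. The proof below also covers that reading. By the martingale strong law, replacing the redraws by their common conditional mean changes each average by $o(1)$.} Applying this to the game with the players exchanged gives the same property for player 2's weights.

\begin{theorem}\label{thm:upo}
Let $\epsilon\ge0$, and let $A$ be $\epsilon$-HC and $\epsilon$-UPO with guaranteed exploration. Under SM-MCTS, $\hat\sigma$ is almost surely a subgame-perfect $((4D-2)\epsilon+o(1))$-equilibrium.
\end{theorem}

\begin{proof}
Let $z^h$ be the current mean payoff at $h$. In SM-MCTS, $f^h=z^h$. With $n=t_{ij}$, the mean $a_{ij}$ counts the first $n$ terms with their full weights and the next term with part of its weight. It therefore lies between $\tilde x_{ij}(n)$ and $\tilde x_{ij}(n+1)$, so $|a_{ij}-z^{h_{ij}}|\lesssim\epsilon$. The same holds for $b_{ij}$, and both errors vanish when $h_{ij}$ is a leaf. Thus \eqref{eq:regret} gives \eqref{eq:local} with $e_1=\epsilon+o(1)$ and $e_d=2\epsilon+o(1)$ for $d\ge2$. Apply Lemma~\ref{lem:back}.
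\end{proof}

Since $4D-2\le12(2^D-1)-8D$, this implies Theorem~5.12 of KL.

\subsection{Dependence on the depth}

Theorem~5.4 of KL asserts $C=2D(D+1)$ for SM-MCTS-A. Its induction step (Proposition~5.10 there) bounds $f^h$ and then uses this as a bound on $g^h$. The two means can differ when the reports of the children keep oscillating, and the resulting loss is real.

\begin{proposition}\label{prop:exp}
Let $\ell\ge0$ be an integer and $0<\epsilon\le(4/5)^\ell$. There are a game of depth $D=2\ell+2$ and an $\epsilon$-HC algorithm with guaranteed exploration for which, with positive probability, SM-MCTS-A satisfies at the root
\[
\liminf\bigl(u(\br,\hat\sigma_2)-u(\hat\sigma)\bigr)\ge\tfrac13(5/4)^\ell\epsilon .
\]
\end{proposition}

The proof is in the appendix. For $\ell=50$ the constant exceeds $23000$, whereas $2D(D+1)=21012$.

\section{Conclusion}\label{sec:concl}

Hannan consistency is unaffected by a vanishing fraction of rounds, and such rounds are enough to control what a learner sees of a subgame. This accounts for the failure of SM-MCTS. The table lists the resulting guarantees for $\epsilon$-HC selection with guaranteed exploration.

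\begin{center}
\begin{tabular}{l|l}
Search & Eventual error\\\hline
SM-MCTS & can be arbitrarily close to $1$, even for $\epsilon=0$\\
SM-MCTS with $\epsilon$-UPO & at most $(4D-2)\epsilon$\\
SM-MCTS-M & at most $2D(D+1)\epsilon$\\
SM-MCTS-A & at most $(3^D+2D-1)\epsilon$; no constant polynomial in $D$ suffices
\end{tabular}
\end{center}

Problem~5.17 of KL asks whether the constants can be linear in $D$. The answer is yes under UPO and no for SM-MCTS-A. We leave open the best base of the exponential, which lies between $\sqrt5/2$ and $3$, and the conjecture of KL that Exp3 and regret matching have the UPO property.

\appendix
\section{The Proof of Proposition~\ref{prop:exp}}

We first reduce the claim to a deterministic construction. We then show that two additional levels can multiply the oscillation of a report by $5/4$.

\subsection{Scripts}

A \emph{script} assigns an infinite sequence of joint actions to each inner node. Following it defines a deterministic run of SM-MCTS-A. Call the script \emph{admissible} if in this run, at every inner node,
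\begin{enumerate}
\item[(a)] both players have $\limsup r(t)<\epsilon$, and
\item[(b)] for large $t$, each non-terminal child is chosen in at least $t^{2/3}$ of the first $t$ rounds.
\end{enumerate}

\begin{lemma}\label{lem:script}
Given an admissible script, there is an $\epsilon$-HC algorithm with guaranteed exploration such that, with positive probability, every node follows the script in all but $o(t)$ of its first $t$ rounds.
\end{lemma}

\begin{proof}
The algorithm draws uniformly one of the finitely many action sequences that the script assigns to a player with $K$ actions. If there is none, it runs $B$ from Section~\ref{sec:main}. In round $t$ it follows the sequence, except that with probability $t^{-1/2}$ it plays uniformly. Let $\pi_i(t)\ge1/(K\sqrt t)$ be the probability of action $i$. As in \citet{Auer}, estimate $x_i(t)$ by $x_i(t)\mathbf 1\{i(t)=i\}/\pi_i(t)$, and let $\hat r(t)$ be the resulting estimate of $r(t)$. The estimation errors are martingale differences with variance at most $K\sqrt t$. Since $\sum t^{-3/2}<\infty$, the martingale strong law gives $\hat r-r\to0$ almost surely.

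Add the following rule: if $\hat r(t)>\epsilon$ at some $t\ge t_0$, switch permanently to a fresh copy of $B$. Whether or not the switch occurs, $\limsup r\le\epsilon$ almost surely. Guaranteed exploration follows as in Step~2 of Theorem~\ref{thm:main}.

With positive probability, every copy draws the sequence intended for it. Condition on this, and first disable switching. Almost surely, each node is off script in $O(\sqrt t)$ of its first $t$ rounds. Its counts $t_{ij}$ therefore differ from the scripted ones by $O(\sqrt t)$. By induction from the leaves, so does its total payoff $t\,g^h(t)=\sum_{ij}t_{ij}\,g^{h_{ij}}(t_{ij})$. By (b), all offers then differ from the scripted ones by $O(t^{-1/6})$. By (a), every copy has $\limsup\hat r<\epsilon$ almost surely. Hence, for $t_0$ large, with probability at least $\frac12$ no copy meets the condition for switching.
\end{proof}

\subsection{Amplifying an oscillation}

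All games below carry admissible scripts, and $g^G$ denotes the scripted mean payoff at the root of $G$. Say that $G$ has \emph{swing} $T$ if it has value $1$, its payoffs lie in $[1-3T,1]$, and there are $\lambda\ge\log2$ and times $p_1<q_1<p_2<q_2<\cdots$ with
\[
\log p_k\sim\log q_k\sim\lambda k^2,\qquad g^G(p_k)\to1,\qquad g^G(q_k)\to1-T .
\]
There is a game of depth one with swing $\epsilon/3$. Player 1 chooses between the payoffs $1$ and $1-\epsilon/3$, and takes the latter exactly in the rounds of the intervals $(p_k,q_k]$, where $p_k=2^{k^2}$ and $q_k=2^{k^2+k}$.

\paragraph{Composition.}
Let $G$ have swing $T$. Put $m_0=0$ and $m_k=\lceil\exp(\frac54\lambda k^2)\rceil$ for $k\ge1$. Let $H$ be a leaf or a scripted game, with payoffs at most $1$ and
\begin{equation}\label{eq:H}
\liminf_{n\to\infty}\frac1n\sum_{s\le n}g^H(s)\ge1-T .
\end{equation}
Form a game whose root has the children
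\[
\begin{pmatrix}1&G\\1&H\end{pmatrix}.
\]
Its value is $1$, by the first row. Given lengths $\alpha_k=O(m_k)$ and $\beta_k=\Theta(m_k)$, the script at the root runs through cycles $k=1,2,\dots$ of four stages:
\begin{enumerate}
\item play $(1,2)$ until $G$ has been visited $p_k$ times;
\item play $(1,1)$ for $\alpha_k$ rounds;
\item play $(1,2)$ until $G$ has been visited $q_k$ times;
\item play $(2,2)$ for $\beta_k$ rounds.
\end{enumerate}
This script is admissible. During cycle $k$ the time is $t=m_k^{1+o(1)}$, while $G$ has had $t^{4/5+o(1)}$ visits and $H$ has had $t^{1-o(1)}$. This gives (b), and shows that stages 1 and 3 are negligible for the regret. In stage 2, player 1 receives the maximal reward, and player 2's alternative $G$ offers $1-o(1)$. In stage 4, player 2's alternative offers $1$, which is no better for that player, and player 1's alternative $G$ offers $1-T+o(1)$. Over all rounds of stage 4, player 1 receives $g^H(1),g^H(2),\dots$, so by \eqref{eq:H} the regret from these rounds is at most $o(t)$. This gives (a).

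\paragraph{First level.}
Let $F$ be the composition in which $H$ is the leaf $1-T$ and $\alpha_k=\beta_k=m_k$. Stage 4 of cycle $k$ occupies the interval $(m_k,2m_k]$, up to $o(m_k)$ rounds. So, uniformly for $m_k\le n\le m_{k+1}$,
\[
1-g^F(n)=T\varphi(n/m_k)+o(1),\qquad\text{where }\varphi(x)=\frac{\min(x-1,1)}{x}.
\]
We have $\varphi(2)=\frac12$ and $\int_1^x\varphi\le x/4$. Indeed, the integral is at most $(x-1)/2$ for $x\le2$ and equals $1+\log(x/4)$ for $x\ge2$. Since $\varphi(x)\le1/x$, the rounds up to $m_k$ contribute only $o(m_k)$ to the sum of the values $1-g^F(s)$. Consequently
\begin{equation}\label{eq:F}
g^F(2m_k)\to1-\frac T2,\qquad\liminf_{n\to\infty}\frac1n\sum_{s\le n}g^F(s)\ge1-\frac T4 .
\end{equation}

\paragraph{Second level.}
Now let $H$ be $F$ with all payoffs lowered by $3T/4$, which changes no regret. By \eqref{eq:F}, it satisfies \eqref{eq:H}. Let $G'$ be the composition of $G$ and $H$ with $\alpha_k=\lceil m_k/k\rceil$ and $\beta_k=2m_k-2m_{k-1}$. Only $o(\alpha_k)$ rounds precede stage 2 of cycle $k$, so at the end of this stage $g^{G'}=1-o(1)$. At the end of stage 4, $H$ has had $2m_k$ visits and there have been $o(m_k)$ other rounds, so
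\[
g^{G'}=g^H(2m_k)+o(1)=1-\tfrac54T+o(1).
\]
The logarithms of both times are asymptotic to $\frac54\lambda k^2$, and all payoffs lie in $[1-\frac{15}4T,1]$. Thus $G'$ has swing $\frac54T$ and is two levels deeper than $G$.

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
After $\ell$ such steps we have a game $G$ of depth $2\ell+1$ with swing $T=\frac13(5/4)^\ell\epsilon\le\frac13$, so all payoffs lie in $[0,1]$. Compose it once more with the leaf $1-T$, taking $\alpha_k=0$ and $\beta_k=m_k$. On the event given by Lemma~\ref{lem:script}, the frequency of $(2,2)$ at the root tends to $1$, so $u(\hat\sigma)\to1-T$. The game has value $1$, so $u(\br,\hat\sigma_2)=1$.
\end{proof}

\end{document}
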